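\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf{u}}

\title[The Riemann problem with Synge energy]{A short solution of the Riemann problem for the relativistic Euler system with Synge energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann problem, relativistic Euler system, Synge energy, Taub adiabat}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ruggeri, Xiao and Zhao on the Riemann problem for a relativistic monatomic or diatomic gas with Synge energy. The original proof expands the modified Bessel functions and works separately with the two gases and with several ranges of temperature. Here these functions enter only through rough bounds on the energy and the specific heat, which follow in a few lines from the log-convexity of $\sqrt{\gamma}K_\nu(\gamma)$. Both gases and all temperatures are treated at once. Existence and uniqueness are obtained for all data, including those that produce a vacuum.
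\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Riemann problem} asks how a gas evolves from two constant states placed side by side. For nearby states, Lax \cite{Lax} constructed the solution from shocks, rarefaction waves and contact discontinuities. For data of arbitrary size one needs the global shape of the wave curves, and this depends on the constitutive equations. The classical Euler system is treated in \cite{Smoller}.

We consider the relativistic problem, in units in which the speed of light and the gas constant $k_B/m$ are equal to $1$. Let $\rho$ be the density, $p$ the pressure, $e$ the energy, $v$ the velocity and $\Gamma=(1-v^2)^{-1/2}$. The field equations are
\begin{equation}\label{euler}
\begin{aligned}
&\partial_t(\rho\Gamma)+\partial_x(\rho\Gamma v)=0,\\
&\partial_t\big((e+p)\Gamma^2v\big)+\partial_x\big((e+p)\Gamma^2v^2+p\big)=0,\\
&\partial_t\big((e+p)\Gamma^2-p\big)+\partial_x\big((e+p)\Gamma^2v\big)=0,
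\end{aligned}
\end{equation}
and the state $\bu=(\rho,v,e)$ is prescribed at $t=0$ by
\begin{equation}\label{data}
\bu=\bu_L\quad (x<0),\qquad \bu=\bu_R\quad (x>0).
\end{equation}

The jump conditions for \eqref{euler} go back to Taub \cite{Taub}. Smoller and Temple \cite{ST} solved the Riemann problem when $p$ is proportional to $e$. Mart\'{\i} and M\"uller \cite{MM} and Chen \cite{Chen} solved it for a polytropic gas. Kinetic theory leads to a different closure, namely
\begin{equation}\label{eos}
p=\rho T,\qquad e=\rho E,\qquad E=\frac{K_{\nu-1}(\gamma)}{K_\nu(\gamma)}+\frac3\gamma,\qquad \gamma=\frac1T,
\end{equation}
where $T$ is the temperature and $K_\nu$ is the modified Bessel function of the second kind. The value $\nu=2$ gives the Synge energy of a monatomic gas \cite{Synge}. The value $\nu=1$ gives the diatomic case of the energy of Pennisi and Ruggeri \cite{PR}; see the Appendix.

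Let $S$ be the specific entropy, and let a subscript $p$ denote differentiation at constant $S$. For the monatomic gas, Calvo \cite{Calvo} proved hyperbolicity and the bound $e_p>3$, which had been conjectured by Speck and Strain \cite{SS}. Ruggeri, Xiao and Zhao \cite{RXZ} then solved the Riemann problem for both gases. Their proof of genuine nonlinearity rests on series and asymptotic expansions of $K_0/K_1$ with explicit remainders, and their analysis of the shock curves uses further Bessel inequalities. More recently, Ruggeri, Thein and Xiao \cite{RTX} treated the two gases in a common notation and proved the stronger property $e_{pp}<0$, again by technical estimates. Our aim is to prove the theorem of \cite{RXZ} without such estimates.

To state it, we write $v=\tanh\varphi$ and introduce the Riemann invariants
\begin{equation}\label{inv}
\bar r=\varphi+I,\qquad \bar s=\varphi-I,\qquad I(p,S)=\int_0^p\frac{\sqrt{e_p}}{e+p}\,dp,
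\end{equation}
where the integral is taken at constant $S$. A \emph{solution} is a weak solution that depends only on $\xi=x/t$, has $\rho$ and $e$ bounded, and is made of finitely many constant states, centered rarefaction waves and discontinuities. The vacuum $\rho=e=p=0$ is allowed as a constant state. A discontinuity must be slower than light, and the entropy of a particle crossing it must not decrease. We shall see that the shocks so selected are exactly the Lax shocks. For $i=1,3$, let $\mathcal T_i^p(\bu_L)$ be the projection on the $p$--$v$ plane of the states that can be joined to $\bu_L$, on its right, by an $i$-shock or an $i$-rarefaction wave.

\begin{theorem}[\cite{RXZ}]\label{main}
Assume \eqref{eos} with $\nu=1$ or $\nu=2$, and let $\bu_L,\bu_R$ be any states with $\rho,T>0$ and $|v|<1$. Then the problem \eqref{euler}, \eqref{data} has exactly one solution.
\begin{enumerate}
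\item[(i)] If $\bar r_L\le\bar s_R$, the solution consists of a $1$-rarefaction wave and a $3$-rarefaction wave, with a vacuum in $\tanh\bar r_L\le x/t\le\tanh\bar s_R$. The vacuum is a single ray when $\bar r_L=\bar s_R$.
\item[(ii)] If $\bar r_L>\bar s_R$, there is no vacuum. The solution consists of a $1$-wave, a contact discontinuity and a $3$-wave, any of which may be absent.
\item[(iii)] The curves $\mathcal T_1^p(\bu_L)$ and $\mathcal T_3^p(\bu_L)$ are the graphs of a strictly decreasing and a strictly increasing continuous function of $p>0$. They divide the region $p>0$, $|v|<1$ into four parts.
\end{enumerate}
\end{theorem}

The general framework of the proof is classical. Israel \cite{Israel} and Lichnerowicz \cite{Lich}, following Bethe \cite{Bethe} and Weyl \cite{Weyl}, based the theory of relativistic shocks on the compressibility conditions
\[
\tau_p<0,\qquad \tau_{pp}>0,\qquad \partial_S\tau>0,\qquad\text{where }\tau=(e+p)/\rho^2.
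\]
See also \cite{Thorne}, and \cite{MFS} for these conditions in the case of the monatomic Synge gas. Proposition \ref{lax} below is a form of their result. The reduction to one monotone equation for the intermediate pressure is also standard \cite{MM,RZ}.

The simplification comes from two observations. First, the convexity of $\tau$ needs only rough bounds on the specific heat, and these follow directly from Bessel's equation and a known log-convexity property (Propositions \ref{heat} and \ref{convex}). Second, the monotonicity of the velocity on the shock curves follows from an identity, \eqref{sign}, in which every term has an evident sign. We use no result of \cite{RXZ}, \cite{RTX} or \cite{Calvo}.

\section{Specific heat and compressibility conditions}

Let $h=E+T=(e+p)/\rho$ be the specific enthalpy, and put
\[
c_V=\frac{dE}{dT},\qquad c_P=\frac{dh}{dT}=c_V+1,\qquad \sigma=\frac{c_V}{c_P},\qquad \tau=\frac h\rho=\frac{hT}{p}.
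\]
The following proposition, proved in the Appendix, contains all that we need to know about \eqref{eos}.

\begin{proposition}\label{heat}
For $\nu=1,2$ and every $T>0$,
\begin{equation}\label{bounds}
E>\max\{1,3T\},\qquad \frac32\le c_V\le6,\qquad T\frac{dc_V}{dT}\le\frac{15}{2}.
\end{equation}
\end{proposition}

The Gibbs equation $T\,dS=dh-dp/\rho$ reads $dS=c_P\,dT/T-dp/p$. Hence $(p,S)\in(0,\infty)\times\mathbb R$ are global thermodynamic coordinates. At fixed $p$, the quantities $T$, $h$ and $\tau$ increase strictly with $S$. At fixed $S$,
\begin{equation}\label{isen}
h_p=\frac1\rho,\qquad \frac{T_p}{T}=\frac1{c_P\,p},\qquad \frac{\rho_p}{\rho}=\frac\sigma p,\qquad e_p=h\rho_p=\frac{\sigma h}{T}.
\end{equation}
In particular $T,\rho,e\to0$ and $e_p\to\infty$ as $p\to0$ along an isentrope.

\begin{proposition}\label{convex}
At every state, $e_p>1$, $\tau_p<0$ and $\tau_{pp}>0$.
\end{proposition}

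\begin{proof}
By \eqref{bounds} we have $h>4T$, $c_P\ge5/2$ and $\sigma\ge3/5$. Thus $e_p>12/5$, and
\begin{equation}\label{taup}
\tau_p=\frac{1-e_p}{\rho^2}=\frac{T^2-\sigma hT}{p^2}<0.
\end{equation}
Differentiate once more, using \eqref{isen}, $1/c_P=1-\sigma$ and $d\sigma=dc_V/c_P^2$:
\[
\frac{p^2\tau_{pp}}{\tau}
=\sigma^2+\sigma\Big(1-\frac{3T}{h}\Big)-\frac{T}{c_P^3}\frac{dc_V}{dT}
\ \ge\ \frac9{25}+\frac3{20}-\frac{12}{25}=\frac3{100}.\qedhere
\]
\end{proof}

\section{Relativistic monatomic and diatomic gases}

\subsection{Characteristic velocities and genuine nonlinearity}
Put $D=\cosh\varphi\,\partial_t+\sinh\varphi\,\partial_x$ and $D^*=\sinh\varphi\,\partial_t+\cosh\varphi\,\partial_x$. For smooth flows with $p>0$, the system \eqref{euler} takes the usual form
\[
DS=0,\qquad e_p\,Dp+(e+p)D^*\varphi=0,\qquad (e+p)D\varphi+D^*p=0.
\]
Define $\beta>0$ by $\coth\beta=\sqrt{e_p}$. The characteristic velocities are
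\[
\lambda_1=\tanh(\varphi-\beta)\ <\ \lambda_2=\tanh\varphi\ <\ \lambda_3=\tanh(\varphi+\beta).
\]
In the variables $(p,\varphi,S)$ the eigenvectors are $r_1=(1,-I_p,0)$, $r_2=(0,0,1)$ and $r_3=(1,I_p,0)$, where $I_p=\sqrt{e_p}/(e+p)$. The second field is linearly degenerate. By \eqref{taup},
\begin{equation}\label{sonic}
\rho^2\sinh^2\beta=-1/\tau_p .
\end{equation}
Since $\rho_p/\rho=\sqrt{e_p}\,I_p$, logarithmic differentiation of \eqref{sonic} gives
\[
\sqrt{e_p}\,(I_p+\beta_p)=-\frac{\tau_{pp}}{2\tau_p}>0.
\]
Therefore $\nabla\lambda_1\cdot r_1<0<\nabla\lambda_3\cdot r_3$, and the other two fields are genuinely nonlinear.

\subsection{Riemann invariants and rarefaction waves}\label{sec:rar}
The integral in \eqref{inv} converges. Indeed, by \eqref{isen} and \eqref{bounds},
\[
I=\int_0^T\sqrt{\frac{c_Vc_P}{hT}}\;dT\le14\sqrt T .
\]
A centered $i$-rarefaction wave is an arc of an integral curve of $r_i$, parametrized by $\xi=\lambda_i$. This is impossible for $i=2$. By genuine nonlinearity, the $1$-rarefaction waves are exactly the arcs on which $S$ and $\bar r$ are constant and $p$ decreases from left to right. The $3$-rarefaction waves are the arcs on which $S$ and $\bar s$ are constant and $p$ increases.

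As $p\to0$ along such an arc, $\rho$, $e$, $I$ and $\beta$ tend to $0$. So a $1$-rarefaction wave can be continued until it ends in a vacuum at $\xi=\tanh\bar r$. Likewise a $3$-rarefaction wave can start from a vacuum at $\xi=\tanh\bar s$. The densities and fluxes in \eqref{euler} are continuous on these rays.

\subsection{Structure of the shock curves}

\subsubsection{Hugoniot curve}
Let a discontinuity of speed $s=\tanh\psi$ separate two states $\bu_0$ and $\bu$, in either order. Put $\alpha=\varphi-\psi$ and $\alpha_0=\varphi_0-\psi$. In the rest frame of the discontinuity, the Rankine--Hugoniot conditions say that
\[
J=\rho\sinh\alpha,\qquad \rho h\sinh^2\alpha+p,\qquad Jh\cosh\alpha
\]
have the same values on both sides. The second quantity vanishes only in a vacuum, so a discontinuity never borders a vacuum.

If $J=0$, the conditions reduce to $v=v_0=s$ and $p=p_0$. This is a contact discontinuity, with an arbitrary jump in $S$. If $J\ne0$ we have a shock. Since $h\sinh\alpha=J\tau$, the last two conditions then express the continuity of $J^2\tau+p$ and of $h^2+J^2\tau^2$. Equivalently,
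\begin{gather}
p-p_0=J^2(\tau_0-\tau),\label{ray}\\
H:=h^2-h_0^2-(\tau+\tau_0)(p-p_0)=0.\label{taub}
\end{gather}
Equation \eqref{taub} is the Taub adiabat. It is symmetric in the two states.

\begin{proposition}\label{hug}
Fix $\bu_0$. For every $p>0$, equation \eqref{taub} has exactly one solution $T=T(p)$. This function is smooth, $T(p_0)=T_0$, $T'>0$, and $T(p)\to\infty$ as $p\to\infty$.
\end{proposition}

\begin{proof}
Since $\tau p=hT$, we have
\[
H=hE+\frac{p_0}{p}\,hT-h_0E_0-\tau_0p .
\]
As a function of $(p,T)$, this has a positive derivative in $T$ and a negative derivative in $p$. It tends to $E(0+)^2-h_0E_0-\tau_0p<0$ as $T\to0$, and to $+\infty$ as $T\to\infty$. Finally, $H\to-\infty$ if $p\to\infty$ with $T$ bounded.
\end{proof}

In particular $p\neq p_0$ across a shock, since otherwise the two states would coincide.

\subsubsection{Entropy growth and Lax conditions}

\begin{proposition}\label{lax}
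If \eqref{taub} holds and $p>p_0$, then $S>S_0$, $\rho>\rho_0$, $e>e_0$, and
\begin{equation}\label{chord}
0<-\tau_p(p,S)<\frac{\tau_0-\tau}{p-p_0}<-\tau_p(p_0,S_0).
\end{equation}
\end{proposition}

\begin{proof}
We use $(h^2)_p=2\tau$ and the strict convexity of $\tau(\cdot,S)$. A convex function lies below its chords, so
\[
H(p,S_0)=2\int_{p_0}^p\tau(q,S_0)\,dq-\big(\tau(p,S_0)+\tau_0\big)(p-p_0)<0.
\]
At fixed $p$, the function $H$ increases with $T$, hence with $S$. Thus $S>S_0$. A convex function also lies above its tangents, so
\[
\tau>\tau(p,S_0)>\tau_0+\tau_p(p_0,S_0)(p-p_0).
\]
This is the last inequality in \eqref{chord}. Next, $h_0<h(p_0,S)$, and the tangent at $p$ gives
\begin{align*}
(\tau+\tau_0)(p-p_0)=h^2-h_0^2&>2\int_{p_0}^p\tau(q,S)\,dq\\
&>2\tau\,(p-p_0)-\tau_p(p,S)(p-p_0)^2 .
\end{align*}
This is the middle inequality. Lastly, $T>T_0$ and $\tau<\tau_0$, so both $\rho=h/\tau$ and $e=\rho E$ are larger than in the state $\bu_0$.
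\end{proof}

By symmetry, $(\tau_0-\tau)/(p-p_0)$ is positive for $p<p_0$ as well. Hence, for each $p\ne p_0$ on the adiabat, \eqref{ray} determines $J\neq0$ up to sign. Each sign determines $\alpha_0$ and $\alpha$, and so gives exactly one solution $(\bu,s)$ of the Rankine--Hugoniot conditions.

Now let $\bu_0$ be the state of lower pressure. By \eqref{sonic}, \eqref{ray} and \eqref{chord},
\[
\rho_0\sinh\beta_0<|J|<\rho\sinh\beta,\qquad\text{that is,}\qquad |\alpha_0|>\beta_0,\quad |\alpha|<\beta .
\]
Also $|\alpha|<|\alpha_0|$, because $\rho>\rho_0$. Since $S>S_0$, the shock is admissible exactly when the gas flows from $\bu_0$ into $\bu$. This leaves two cases:
\begin{equation}\label{laxineq}
\begin{aligned}
&\text{$1$-shock: $J>0$, $\bu_0$ on the left,} && \lambda_1(\bu)<s<\lambda_1(\bu_0),\quad s<v;\\
&\text{$3$-shock: $J<0$, $\bu_0$ on the right,} && \lambda_3(\bu_0)<s<\lambda_3(\bu),\quad s>v.
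\end{aligned}
\end{equation}
In both cases the velocity decreases from left to right. The inequalities \eqref{laxineq} are the Lax conditions. Conversely, the gas enters a Lax shock supersonically, hence from the side $\bu_0$, so every Lax shock is admissible.

\subsubsection{Monotonicity of the velocity}

\begin{proposition}\label{vel}
Along the adiabat of $\bu_0$, the quantity
\[
\Delta_0(p)=\operatorname{sgn}(p-p_0)\,|\varphi-\varphi_0|
\]
is a continuous, strictly increasing function of $p>0$. It vanishes at $p_0$ and tends to $\infty$ as $p\to\infty$.
\end{proposition}

\begin{proof}
Let $W=\cosh(\varphi-\varphi_0)=\cosh(\alpha-\alpha_0)$. Since $h\cosh\alpha=h_0\cosh\alpha_0$, equation \eqref{ray} gives
\[
hh_0W=h_0^2+J^2\tau_0^2-J^2\tau\tau_0=h_0^2+\tau_0(p-p_0).
\]
Divide by $h_0$, and also exchange the two states, to obtain
\begin{equation}\label{W}
hW=E_0+\frac{p}{\rho_0},\qquad h_0W=E+\frac{p_0T}{p}.
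\end{equation}
Thus $W$ is a smooth function of $p$, with $W(p_0)=1$, and $W>E/h_0\to\infty$ as $p\to\infty$. Differentiating \eqref{W} along the adiabat, we get
\[
hW'+c_PWT'=\frac1{\rho_0},\qquad h_0W'=\Big(c_V+\frac{p_0}{p}\Big)T'-\frac{p_0}{\rho p}.
\]
Multiply the first equation by $\rho_0p_0/(\rho p)$ and add the second. By \eqref{W} we have $\rho_0W/\rho=(e_0+p)/(e+p)$, so the result is
\begin{equation}\label{sign}
\Big(h_0+\frac{\rho_0p_0}{\rho p}\,h\Big)W'=\frac{T'}{p}\Big[c_V(p-p_0)+c_P\,p_0\,\frac{e-e_0}{e+p}\Big].
\end{equation}
Here $T'>0$, and $e-e_0$ has the sign of $p-p_0$ by Proposition \ref{lax} and symmetry. Hence $W'$ has the sign of $p-p_0$.
\end{proof}

\section{Proof of the main theorem}

We first show that the waves of any solution come in the expected order. Call a contact discontinuity a $2$-wave. Suppose that an $i$-wave ending at $\xi_1$ is followed by a $k$-wave starting at $\xi_2$, and that the state $\bu$ between them is not a vacuum. By \eqref{laxineq} for shocks, and by definition for the other waves,
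\[
\lambda_i(\bu)\le\xi_1\le\xi_2\le\lambda_k(\bu).
\]
Hence $i\le k$. If $i=k$, equality holds throughout. Then neither wave is a shock and the two waves touch, so they form a single wave. Thus \emph{the families of successive waves increase strictly, as long as no vacuum intervenes}.

\subsection{Vacuum condition}
Suppose that a solution contains a vacuum, possibly on one ray only. No discontinuity borders a vacuum. So the first vacuum from the left is reached through a rarefaction wave with decreasing pressure, which is a $1$-wave. It is left through a rarefaction wave with increasing pressure, which is a $3$-wave. By the ordering, no wave precedes the former and none follows the latter.

The solution is therefore determined. It consists of the $1$-rarefaction wave from $\bu_L$, ending at $\xi=\tanh\bar r_L$, and the $3$-rarefaction wave to $\bu_R$, starting at $\xi=\tanh\bar s_R$. These waves cannot overlap, so $\bar r_L\le\bar s_R$. Conversely, if $\bar r_L\le\bar s_R$, they do form a solution by Section \ref{sec:rar}. Hence a solution with vacuum exists if and only if $\bar r_L\le\bar s_R$, and there is at most one.

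\subsection{Existence and uniqueness without vacuum}
For a state $\bu_0$, put $I_0=I(p_0,S_0)$ and
\[
\Phi_0(p)=\begin{cases}I(p,S_0)-I_0,&0<p\le p_0,\\ \Delta_0(p),&p\ge p_0.\end{cases}
\]
By Section \ref{sec:rar} and Proposition \ref{vel}, $\Phi_0$ is a continuous increasing bijection from $(0,\infty)$ onto $(-I_0,\infty)$. For each $p>0$, exactly one state of pressure $p$ is joined to $\bu_L$, on its right, by a $1$-wave. It has $\varphi=\varphi_L-\Phi_L(p)$. Likewise, exactly one state of pressure $p$ is joined to $\bu_R$, on its left, by a $3$-wave. It has $\varphi=\varphi_R+\Phi_R(p)$.

By the ordering, a solution without vacuum consists of two such waves and a contact discontinuity, any of which may be absent. The two inner states must have the same pressure $p_M$ and the same velocity $v_M$, so
\begin{equation}\label{match}
\Phi_L(p_M)+\Phi_R(p_M)=\varphi_L-\varphi_R .
\end{equation}
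Conversely, a root of \eqref{match} gives a solution, because the speeds in the $1$-wave are less than $v_M$ and those in the $3$-wave are greater. The left side of \eqref{match} increases continuously and strictly from $-I_L-I_R$ to $\infty$. So there is at most one root, and there is one if and only if $\varphi_L-\varphi_R>-I_L-I_R$. This is the condition $\bar r_L>\bar s_R$. Together with the previous subsection, this proves existence, uniqueness, (i) and (ii).

\subsection{Projected wave curves}
The curve $\mathcal T_1^p(\bu_L)$ is $\varphi=\varphi_L-\Phi_L(p)$. The curve $\mathcal T_3^p(\bu_L)$ is
\[
\varphi=\varphi_L+\Delta_L(p)\quad(p\le p_L),\qquad \varphi=\varphi_L+I(p,S_L)-I_L\quad(p\ge p_L).
\]
Both are continuous graphs over $p>0$. The first is strictly decreasing and the second strictly increasing, so they meet only at $(p_L,v_L)$. Their complement in the region $p>0$, $|v|<1$ has four components: above both curves, below both, and between them for $p<p_L$ and for $p>p_L$. This proves (iii) and completes the proof of Theorem \ref{main}.\qed

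\begin{remark}
In case {\rm(ii)}, equation \eqref{match} also identifies the waves. The $3$-wave is a shock if and only if $\varphi_L-\varphi_R>\Phi_L(p_R)$, that is, if $(p_R,v_R)$ lies below $\mathcal T_1^p(\bu_L)$. The $1$-wave is a shock if and only if $\varphi_L-\varphi_R>\Phi_R(p_L)$. The opposite strict inequalities give rarefaction waves.
\end{remark}

\section{Conclusions}
The Synge energy entered the proof only through \eqref{bounds}. Theorem \ref{main} therefore holds for every gas with $p=\rho T$ whose energy $E(T)$ is smooth and satisfies these bounds. The finer properties $e_p>3$ and $e_{pp}<0$, obtained in \cite{Calvo,RXZ,RTX}, are not needed for the Riemann problem and have not been reproved here.

\section*{Appendix: Modified Bessel functions and proof of Proposition \ref{heat}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use three textbook formulas \cite[\S\S3.7, 3.71, 7.3]{Watson}. Put $\kappa=\nu-\frac12$ and $f(\gamma)=\sqrt\gamma\,K_\nu(\gamma)$, and let a prime now denote $d/d\gamma$. The recurrence relations are
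\begin{equation}\label{rec}
K_{\nu+1}=K_{\nu-1}+\frac{2\nu}{\gamma}K_\nu,\qquad K_\nu'=-K_{\nu-1}-\frac\nu\gamma K_\nu,\qquad K_{-1}=K_1.
\end{equation}
Bessel's equation takes the form
\begin{equation}\label{ode}
f''=\Big(1+\frac{\kappa(\kappa+1)}{\gamma^2}\Big)f .
\end{equation}
For $\nu=1,2$ there is a constant $C_\nu>0$ such that
\begin{equation}\label{int}
f(\gamma)=C_\nu\exp(-\gamma)\int_0^\infty\exp(-x)\,x^\kappa\Big(1+\frac{x}{2\gamma}\Big)^{\kappa}dx .
\end{equation}

Let us check that \eqref{eos} agrees with the kinetic definitions, as observed in \cite{RXZ}. The monatomic energy is $E=K_3/K_2-1/\gamma$, which equals $K_1/K_2+3/\gamma$ by \eqref{rec}. The energy of \cite{PR} with a constant density of internal states (the diatomic case $a=0$ of \cite{RXZ}) is
\[
E=\frac{\int_\gamma^\infty\big(K_3(x)-K_2(x)/x\big)\,dx}{\gamma\int_\gamma^\infty K_2(x)\,dx/x}.
\]
By \eqref{rec}, $K_2/\gamma=-(K_1/\gamma)'$ and $K_3-K_2/\gamma=-(K_0+3K_1/\gamma)'$. So this quotient equals $K_0/K_1+3/\gamma$.

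The log-convexity of $f$, which is the first step below, is known; see \cite{BPV}, where it is traced to a result of Duff. Riccati equations equivalent to \eqref{ric} appear in \cite{Calvo,MFS,RTX}.

\begin{proof}[Proof of Proposition \ref{heat}]
Here $\kappa=\frac12$ or $\kappa=\frac32$. For each $x>0$, the function $\gamma\mapsto\ln\big(1+x/(2\gamma)\big)$ is decreasing and convex. So the integral in \eqref{int} is decreasing in $\gamma$, and it is log-convex by H\"older's inequality. For $g=-f'/f$ this means
\[
g\ge1,\qquad g'\le0 .
\]
By \eqref{rec}, $g=K_{\nu-1}/K_\nu+\kappa/\gamma$. Hence $E=g+(3-\kappa)/\gamma>1$, while $E>3T$ is clear from \eqref{eos}. By \eqref{ode},
\begin{equation}\label{ric}
\gamma^2g'=\gamma^2(g^2-1)-\kappa(\kappa+1).
\end{equation}
Consequently
\[
c_V=-\gamma^2E'=3-\kappa-\gamma^2g'=3+\kappa^2-\gamma^2(g^2-1).
\]
These two expressions give $\frac32\le3-\kappa\le c_V\le3+\kappa^2<6$. Finally, differentiate the last expression and use $g'\le0$ twice, the second time in \eqref{ric}:
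\[
T\frac{dc_V}{dT}=2\gamma^2(g^2-1)+2\gamma^3gg'\le2\gamma^2(g^2-1)\le2\kappa(\kappa+1)\le\frac{15}2.\qedhere
\]
\end{proof}

\end{document}
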